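\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\Sp{{\rm Sp}}
\def\SU{{\rm SU}}
\def\SO{{\rm SO}}
\def\U{{\rm U}}
\def\Spin{{\rm Spin}}
\def\Spinc{{\rm Spin}^c}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\eps{\varepsilon}

\begin{document}

\title{A direct construction of $\U(2)$-structures on $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of the criteria of \v Cadek, Crabb and Sala\v c for reducing the structure group of a vector bundle over a spin$^c$ manifold of dimension $7$ or $6$ to $\U(2)$ or $\Sp(1)$. An argument in equivariant $KO$-theory is replaced by a single clutching construction around a submanifold of dimension at most $3$.
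\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be an oriented $7$-dimensional real vector bundle over a closed smooth spin$^c$ $7$-manifold $M$, with $w_2(\xi)=w_2(M)$, and let $V$ be a $7$-dimensional real representation of $\U(2)$ or $\Sp(1)$. \v Cadek, Crabb and Sala\v c \cite[Theorems 1.1 and 4.1]{CCS} give cohomological criteria for $\xi$ to be associated by $V$ with a principal bundle. This note contains a simpler proof of these two theorems and of their $6$-dimensional counterpart \cite[Theorem 5.3]{CCS}.

Two facts are needed. The first is that bundles such as $\xi$ are determined by their characteristic classes. This is routine; compare \cite{W,CCV,CCS}. The difficulty lies in the second: each class $u\in H^4(M;\Z)$ is the second Chern class of a $2$-dimensional complex bundle whose first Chern class is a prescribed lift of $w_2(M)$. Both proofs of this in \cite[Proposition 3.5]{CCS} depend on a theorem about sections of bundles over $(4k+3)$-manifolds \cite[Theorem 3.1]{CCS}. That theorem, much of which goes back to Crabb and Steer \cite{CS}, is proved there by three index arguments in $\Z/2$-equivariant $KO$-theory, following Atiyah and Dupont \cite{AD}.

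We construct the bundle directly. For a spin manifold and $c_1=0$ the idea is as follows. The class $u$ is dual to an oriented $3$-manifold $N\subset M$. Since $N$ is spin, its normal bundle is spin, and hence trivial. Collapsing the complement of a tubular neighbourhood gives a map $M\to S^4$, and we pull back the Hopf bundle. The general case, proved in Section 3, takes only a few lines more. The criteria then follow by comparing characteristic classes, as they do in \cite{CCS}. The theorem on $(4k+3)$-manifolds is neither used nor reproved here, but the existence of three independent sections of $\xi$ comes out as a corollary.

Building a bundle from its intended zero set is an old idea. It underlies the Pontrjagin--Thom construction \cite{Th} and the Hartshorne--Serre correspondence \cite{Har}, and our clutching is a topological form of the latter. The closest work is that of Crowley and Goette \cite[Section 1.3]{CG}, who describe quaternionic line bundles by submanifolds of codimension $4$ with quaternionic normal bundle. They also show that every $u$ occurs when $M$ is a $2$-connected rational homology $7$-sphere. Konstantis \cite{K} uses such submanifolds on spin $5$-manifolds. What we add is the observation that on any spin$^c$ $7$-manifold the necessary normal structure, twisted by a line bundle, exists automatically.

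Here is the result for $\Sp(1)$. Write $E=\H$ for the standard module and $A_i$ for the irreducible real module of dimension $2i+1$. The real modules $V$ of dimension $7$ are listed below, each with an integer $a(V)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
V&\R^7&E\oplus\R^3&A_1\oplus\R^4&E\oplus A_1&A_1\oplus A_1\oplus\R&A_2\oplus\R^2&A_3\\
\hline
a(V)&0&1&2&3&4&10&28\\
\hline
\end{array}
\]
Each $V$ defines a homomorphism $\Sp(1)\to\SO(7)$, which lifts uniquely to $\rho:\Sp(1)\to\Spin(7)$.

\begin{thm}[{\cite[Theorem 1.1]{CCS}}]\label{sp}
Suppose that $M$ is a closed spin $7$-manifold and $\xi$ is a $7$-dimensional spin vector bundle over $M$. The principal $\Spin(7)$-bundle of $\xi$ is induced by $\rho$ from a principal $\Sp(1)$-bundle if and only if $q_1(\xi)\in a(V)H^4(M;\Z)$.
\end{thm}

The class $q_1$ is described in Section 2. The proof is given in Section 4, together with that of the general theorem for $\U(2)$.

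\section{Characteristic classes of spin$^c$ bundles}

We write $\rho_2$ for reduction modulo $2$ and use the standard notation of \cite[Section 2]{CCV}. The group $H^4(B\Spin(\infty);\Z)\cong\Z$ has a generator $q_1$ with $2q_1=p_1$. It defines a stable characteristic class $q_1(\xi)$ of orientable bundles with $w_2(\xi)=0$, independent of the orientation and the spin structure. If $\xi$ is orientable and $w_2(\xi)=\rho_2l$ for an integral class $l$, one sets
\[
q_1(\xi;l)=q_1(\xi-\lambda),
\]
where $\lambda$ is the complex line bundle with $c_1(\lambda)=l$. Then $q_1(\xi;0)=q_1(\xi)$, and
\begin{equation}\label{q}
2q_1(\xi;l)=p_1(\xi)-l^2,\qquad \rho_2q_1(\xi;l)=w_4(\xi).
\end{equation}

\begin{prop}\label{class}
Let $X$ be a finite complex of dimension at most $7$.
\begin{enumerate}
\item Principal $\Spin(7)$-bundles over $X$ with the same class $q_1$ are isomorphic.
\item Orientable $7$-dimensional bundles $\xi$, $\xi'$ over $X$ with $w_2(\xi)=w_2(\xi')=\rho_2l$ and $q_1(\xi;l)=q_1(\xi';l)$ are isomorphic.
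\end{enumerate}
\end{prop}

\begin{proof}
Since $S^7$ is parallelizable, $\SO(8)$ is homeomorphic to $\SO(7)\times S^7$. Thus the groups $\pi_i(\SO(7))$, $i\le6$, are the stable ones, and Bott's calculation \cite{B} gives
\begin{equation}\label{bott}
\pi_3(\Spin(7))=\Z,\qquad \pi_i(\Spin(7))=0\quad\text{for } i\le6,\ i\ne3.
\end{equation}
Hence $q_1:B\Spin(7)\to K(\Z,4)$ is an isomorphism on $\pi_i$ for $i\le7$. By the fibration $B\Spin(7)\to B\Spinc(7)\to K(\Z,2)$, so is
\[
(l,q_1):B\Spinc(7)\to K(\Z,2)\times K(\Z,4).
\]
Both targets have $\pi_8=0$, so both maps induce bijections on homotopy classes of maps from $X$. This proves (1). It also proves (2), because $\xi$ and $\xi'$ admit spin$^c$ structures with characteristic class $l$.
\end{proof}

\section{Complex plane bundles on $7$-manifolds}

We use two classical facts about manifolds of dimension at most $3$.
\begin{enumerate}
\item[(a)] In a closed oriented smooth manifold, each integral homology class of dimension at most $3$ is represented by a closed oriented smooth submanifold \cite[Th\'eor\`eme II.27]{Th}. See also Remark \ref{thom}.
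\item[(b)] A closed oriented manifold $N$ of dimension at most $3$ has $w_2(N)=0$. Indeed, the Wu formula gives $w_2=v_1^2+v_2$, where $v_1=w_1=0$ and $v_2$ vanishes for dimensional reasons.
\end{enumerate}

\begin{prop}\label{exist}
Let $M$ be a closed oriented smooth manifold of dimension $6$ or $7$, and let $\lambda$ be a complex line bundle over $M$ with $\rho_2c_1(\lambda)=w_2(M)$. For each $u\in H^4(M;\Z)$ there is a $2$-dimensional complex bundle $\eta$ over $M$ with $\Lambda^2\eta\cong\lambda$ and $c_2(\eta)=u$.
\end{prop}

\begin{proof}
By (a), $u$ is Poincar\'e dual to a closed oriented submanifold $N$ of codimension $4$, so $\dim N\le3$. Let $\nu$ be its normal bundle. Identify a closed tubular neighbourhood $T$ of $N$ with the disc bundle of $\nu$, with projection $p:T\to N$, and let $W$ be the closure of $M-T$. For the appropriate orientation of $\nu$, duality says that the Thom class $U$ of $\nu$ maps to $u$ under
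\[
H^4(T,\partial T;\Z)\cong H^4(M,W;\Z)\to H^4(M;\Z).
\]

Put $\beta=\C\oplus\lambda$ and give it a Hermitian metric. By (b),
\[
w_2(\nu)=w_2(M)|N=w_2(\beta|N).
\]
As $\pi_1(\SO(4))=\Z/2$ and $\pi_2(\SO(4))=0$, an oriented $4$-dimensional bundle over $N$ is determined by $w_2$. So $\nu\cong\beta|N$, and therefore $p^*\nu\cong\beta|T$, as oriented real bundles. The tautological section of $p^*\nu$ thus becomes a section $s$ of $\beta|T$, nowhere zero on $\partial T$, whose relative Euler class is $U$. We rescale $s$ to have length $1$ on $\partial T$.

The group $\SU(2)$ acts simply transitively on $S^3$. Hence for $x\in\partial T$ there is a unique $g_x\in\SU(\beta_x)$ with $g_x(1,0)=s(x)$, and it depends continuously on $x$. Define $\eta$ by gluing $\beta|W$ to $\beta|T$ along $\partial T$, identifying a vector $v$ of the former over $x$ with the vector $g_xv$ of the latter.

Since $\det g_x=1$, we have $\Lambda^2\eta\cong\Lambda^2\beta\cong\lambda$. The sections $(1,0)$ over $W$ and $s$ over $T$ fit together to form a section of $\eta$. It has no zeros on $W$, and its relative Euler class in $H^4(M,W;\Z)$ is $U$. So $c_2(\eta)=e(\eta)=u$.
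\end{proof}

\begin{remark}\label{thom}
The cases of (a) used above are elementary. Given a singular cycle of dimension $2$ or $3$, glue its simplices along pairs of faces which cancel in the boundary. In dimension $2$ this produces a closed oriented surface mapping to $M$. In dimension $3$ it produces an oriented manifold except at the vertices, whose neighbourhoods are cones on closed oriented surfaces. Replace each cone by a handlebody, mapped to the cone by collapsing the complement of a collar. The class is now carried by a map from a closed oriented manifold $N$, which can be smoothed. As $2\dim N+1\le\dim M$, general position makes this map an embedding.
\end{remark}

\section{$\U(2)$-structures in dimension $7$}

Let $V$ be a real representation of $\U(2)$. Its characteristic classes are those of the associated orientable bundle over $B\U(2)$, whose integral cohomology ring is $\Z[c_1,c_2]$. We have $w_2(V)=\eps\rho_2c_1$ with $\eps\in\{0,1\}$. Since $\rho_2p_1=w_2^2$, there are integers $a=a(V)$ and $b=b(V)$ such that
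\[
p_1(V)=bc_1^2-2ac_2,\qquad b\equiv\eps\pmod2.
\]
There is no torsion in $\Z[c_1,c_2]$, so (\ref{q}) gives
\begin{equation}\label{univ}
w_2(V)=\eps\rho_2c_1,\qquad q_1(V;\eps c_1)=\tfrac12(b-\eps)c_1^2-ac_2.
\end{equation}

To compute $a$ and $b$, restrict to the diagonal torus, where $c_1=x_1+x_2$ and $c_2=x_1x_2$. There $V$ is a sum of trivial summands and of planes with Euler classes $r_jx_1+s_jx_2$, so $p_1(V)=\sum(r_jx_1+s_jx_2)^2$. Substituting $x_2=0$ and $x_2=-x_1$ we find
\[
b=\sum r_j^2,\qquad a=\tfrac12\sum(r_j-s_j)^2.
\]
The module $E$ extends to the standard representation of $\U(2)$, with weights $(1,0)$ and $(0,1)$. The module $A_i$ extends through $\U(2)\to\SO(3)$, with weights $(r,-r)$, $1\le r\le i$. Thus
\[
a(E)=b(E)=1,\qquad a(A_i)=2b(A_i)=2(1^2+\dots+i^2),
\]
and additivity gives the values of $a(V)$ in the Introduction.

We say that $\xi$ has a \emph{$(V,l)$-structure} if $\xi\cong P\times_{\U(2)}V$ for a principal $\U(2)$-bundle $P$ with $c_1(P)=l$.

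\begin{thm}[{\cite[Theorem 4.1]{CCS}}]\label{main}
Suppose that $M$ is a closed spin$^c$ $7$-manifold, $\xi$ is an orientable $7$-dimensional bundle over $M$ with $w_2(\xi)=w_2(M)$, the representation $V$ has dimension $7$, and $l\in H^2(M;\Z)$.
\begin{enumerate}
\item For odd $b$, the bundle $\xi$ has a $(V,l)$-structure if and only if $\rho_2l=w_2(\xi)$ and $q_1(\xi;l)-\frac12(b-1)l^2\in aH^4(M;\Z)$.
\item For even $b$, assume that $\rho_2l=w_2(\xi)$. Then $\xi$ has a $(V,l)$-structure if and only if $\rho_2l=0$ and $q_1(\xi)-\frac12bl^2\in aH^4(M;\Z)$.
\end{enumerate}
\end{thm}

\begin{proof}
In either case the criterion says that, for some $u\in H^4(M;\Z)$,
\begin{equation}\label{crit}
w_2(\xi)=\eps\rho_2l,\qquad q_1(\xi;\eps l)=\tfrac12(b-\eps)l^2-au.
\end{equation}
It is necessary by (\ref{univ}), with $u=c_2(P)$.

Suppose that (\ref{crit}) holds. In both cases $\rho_2l=w_2(M)$, so Proposition \ref{exist} supplies a principal $\U(2)$-bundle $P$ with $c_1(P)=l$ and $c_2(P)=u$. By (\ref{univ}), the bundle $P\times_{\U(2)}V$ satisfies the same equations (\ref{crit}) as $\xi$. The two are isomorphic by Proposition \ref{class}(2).
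\end{proof}

\begin{proof}[Proof of Theorem \ref{sp}]
Restrict (\ref{univ}) to $\SU(2)=\Sp(1)$. The $\Spin(7)$-bundle induced from an $\Sp(1)$-bundle $P$ has $q_1=-a(V)c_2(P)$. By Proposition \ref{class}(1), it is isomorphic to the principal bundle of $\xi$ exactly when $q_1(\xi)=-a(V)c_2(P)$. By Proposition \ref{exist} with $\lambda$ trivial, $c_2(P)$ takes every value in $H^4(M;\Z)$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.2(2),(3)]{CCS}}]
A bundle $\xi$ as in Theorem \ref{main} has three linearly independent sections. It has four if and only if $w_4(\xi)=0$.
\end{cor}

\begin{proof}
Choose $l$ with $\rho_2l=w_2(M)$. For $V=E\oplus\R^3$ we have $a=b=1$, and the criterion always holds. For $V=A_1\oplus\R^4$ we have $a=2$, $b=1$, and by (\ref{q}) the criterion is $w_4(\xi)=0$. This condition is clearly necessary for the existence of four independent sections.
\end{proof}

\section{The $6$-dimensional case}

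In dimension $6$ the Euler class has to be compared as well. For an oriented $6$-dimensional representation $V$ of $\U(2)$, define integers $c$ and $d$ by $e(V)=c\,c_1c_2+d\,c_1^3$.

\begin{thm}[{\cite[Theorem 5.3]{CCS}}]
Suppose that $M$ is a closed connected spin$^c$ $6$-manifold, $\xi$ is an oriented $6$-dimensional bundle over $M$ with $w_2(\xi)=w_2(M)$, and $l\in H^2(M;\Z)$. If $b$ is even, assume that $\rho_2l=w_2(M)$. Then $\xi$ has a $(V,l)$-structure if and only if some $u\in H^4(M;\Z)$ satisfies {\rm(\ref{crit})} and $\pm e(\xi)=clu+dl^3$.
\end{thm}

\begin{proof}
Necessity follows as before. For the converse, take $P$ with $c_1(P)=l$ and $c_2(P)=u$ from Proposition \ref{exist}, and put $\xi'=P\times_{\U(2)}V$. Reversing the orientation of $\xi$ if necessary, we have $e(\xi)=e(\xi')$. Proposition \ref{class}(2) gives an isomorphism $\xi\oplus\R\cong\xi'\oplus\R$. After multiplication by $\pm1$ it preserves orientations.

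The complement of an open disc in $M$ has the homotopy type of a $5$-complex, and $B\SO(6)\to B\SO(7)$ has fibre $S^6$. So $\xi$ and $\xi'$ are isomorphic as oriented bundles over this complement. They therefore differ by clutching along the boundary of the disc with some $\alpha\in\pi_5(\SO(6))$. Up to sign, the difference of their Euler numbers is the Euler number of the bundle over $S^6$ defined by $\alpha$.

By (\ref{bott}), $\pi_5(\SO(7))=0$. The exact sequence of $\SO(7)\to S^6$ then shows that $\pi_5(\SO(6))$ is generated by the class of the tangent bundle of $S^6$, which has Euler number $2$. Hence $e(\xi)=e(\xi')$ forces $\alpha=0$, and $\xi\cong\xi'$.
\end{proof}

\end{document}
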